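\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}^{\circ}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\St}{\operatorname{St}}

\title{Sharp bounds for the local multiplicity of non-degenerate sparse systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B05, 14Q99, 52B20}

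\begin{document}

\begin{abstract}
Let $\mu$ be the multiplicity of an isolated root in the torus of $n$ Laurent polynomials in $n$ variables with $n+m+1$ monomials in all. Bihan, Dickenstein and Forsg{\aa}rd proved that $\mu\le (n+m)^n$ if the system is convenient and non-degenerate, and that $\mu\le(n+m)^m$ if a Gale dual system is. They conjectured that $\binom{n+m}{n}$ is the right bound in the first case. We replace their second bound by $\binom{n+m}{n}$, under the same hypothesis, and this is sharp for all $n$ and $m$. We prove their conjecture for supports in general position, for systems whose $H$-dual has an isolated root, and in the plane. For arbitrary supports we prove it up to an error $O_n(m^{n-1})$, which is of lower order. An example with $n=m=2$ and $\mu=7$ shows that non-degeneracy cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero root of a univariate Laurent polynomial with $N$ terms has multiplicity at most $N-1$. This is a lemma of Haj\'os~\cite{H}, and $(x-1)^{N-1}$ shows that it is optimal. We are interested in the optimal bound in several variables.

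Fix integers $n,m\ge1$, a set $\A=\{a_0,\dots,a_{n+m}\}\subset\Z^n$ of $n+m+1$ points which is not contained in an affine hyperplane, and a complex matrix $C=(c_{kj})$ of size $n\times(n+m+1)$ and rank $n$. Consider the system
\begin{equation}\label{eq:system}
f_k(x)=\sum_{j=0}^{n+m}c_{kj}\,x^{a_j}=0,\qquad k=1,\dots,n.
\end{equation}
The number $m$ is its \emph{codimension}. Rescaling the variables moves any root in $(\C^*)^n$ to $\one=(1,\dots,1)$. Throughout the paper we assume that $\one$ is an isolated solution of~\eqref{eq:system}, and we write $\mu$ for its multiplicity.

Gabrielov~\cite{G} proved that $\mu\le 2^{\binom N2}(n+1)^N$, where $N=n+m+1$. Koiran and Skomra~\cite{KS} asked whether there is a bound polynomial in $N$ when $n=2$. They gave one when one of the two curves has bounded degree, and Mousseau~\cite{Mou} recently gave a quadratic bound when one of the curves is defined by a trinomial.

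Our starting point is the work of Bihan, Dickenstein and Forsg{\aa}rd~\cite{BDF}. Say that~\eqref{eq:system} is \emph{convenient and non-degenerate} if the series $f_k(x+\one)$ have these properties at the origin, in the sense of Newton diagrams recalled in Section~\ref{sec:tools}. Their main theorem gives
\[
\mu\le (n+m)^n
\]
for such systems, and they improve this to $(m+1)(m+2)$ when $n=2$. They also attach to~\eqref{eq:system} two kinds of systems in $m$ variables, its \emph{Gale dual} and \emph{$H$-dual} systems (see Section~\ref{sec:dual}). They prove that $\mu\le(n+m)^m$ if a Gale dual system is convenient and non-degenerate. Finally, they construct systems with $\mu\ge\binom{n+m}n$, and they conjecture that
\begin{equation}\label{eq:conj}
\mu\le\binom{n+m}{n}
\end{equation}
for every convenient and non-degenerate system. The same binomial coefficient occurs in Bihan's recent lower bound for the number of positive solutions~\cite{Bi}.

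\medskip

Our first result is the optimal form of the bound obtained by duality.

\begin{theorem}\label{thm:gale}
If some Gale dual system of~\eqref{eq:system} is convenient and non-degenerate at the origin, then $\mu\le\binom{n+m}{n}$.
\end{theorem}

We call $\A$ \emph{totally uniform} if, for every non-empty $I\subset\{1,\dots,n\}$, any $|I|+1$ points of $\A$ have affinely independent images under the coordinate projection $\R^n\to\R^I$. This asks that finitely many determinants be non-zero, and it puts no condition on $C$.

\begin{theorem}\label{thm:sharp}
Let~\eqref{eq:system} be convenient and non-degenerate. Then $\mu\le\binom{n+m}{n}$ in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $\A$ is totally uniform;
\item the origin is an isolated solution of an $H$-dual system, degenerate or not;
\item $n=2$.
\end{enumerate}
\end{theorem}

The next theorem has exactly the hypothesis of the main theorem of~\cite{BDF}.

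\begin{theorem}\label{thm:all}
Let~\eqref{eq:system} be convenient and non-degenerate. Then
\begin{equation}\label{eq:asym}
\mu\le\binom{n+m}{n}+n^{n+2}(n+m)^{n-1}.
\end{equation}
Moreover, for every integer $j$ with $0\le j\le n$,
\begin{equation}\label{eq:levels}
\mu\le\Big(\Big\lfloor\frac{m}{j+1}\Big\rfloor+1\Big)^{n-j}(n+m)^j.
\end{equation}
In particular $\mu\le(m+1)^n$ and $\mu\le(n+m)^{\min\{n,m\}}$, and for $n\ge3$ we have $\mu\le(e\log n)^n\binom{n+m}{n}$.
\end{theorem}

In~\cite{BDF}, the bound $(m+1)^n$ requires $C$ to contain an invertible diagonal $n\times n$ submatrix. The bound $(n+m)^{\min\{n,m\}}$ requires both the system and a Gale dual to be non-degenerate.

To see that our bounds are attained, we use the systems introduced in~\cite{BDF}:
\begin{equation}\label{eq:cyclic}
f_{m+1,n}=\dots=f_{m+n,n}=0,\qquad
f_{d,n}(x)=\sum_{j=0}^d(-1)^j\binom dj x_1^jx_2^{j^2}\cdots x_n^{j^n}.
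\end{equation}
The value of the multiplicity in the next statement was conjectured there, and proved for $n=2$.

\begin{theorem}\label{thm:cyclic}
For all $n$ and $m$, system~\eqref{eq:cyclic} has multiplicity exactly $\binom{n+m}n$ at $\one$. It is convenient and non-degenerate, it satisfies conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:sharp}, and it satisfies the hypothesis of Theorem~\ref{thm:gale}.
\end{theorem}

Thus Theorems~\ref{thm:gale} and~\ref{thm:sharp} are sharp. For each fixed $n$, the largest multiplicity of a convenient and non-degenerate system is $m^n/n!+O_n(m^{n-1})$, so the main bound of~\cite{BDF} is improved asymptotically by the optimal factor $n!$.

One might hope that~\eqref{eq:conj} holds at every isolated root. It does not.

\begin{theorem}\label{thm:seven}
The system
\begin{equation}\label{eq:seven}
\begin{aligned}
7x^3(y+y^{-1})-2x^{-2}(y^4+y^{-4})-10&=0,\\
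4x^3(y-y^{-1})-x^{-2}(y^4-y^{-4})&=0
\end{aligned}
\end{equation}
has $n=m=2$, and $(1,1)$ is an isolated solution of multiplicity $7>\binom42$.
\end{theorem}

Question~1.4 of~\cite{BDF} asks whether a system and its Gale dual can always be made convenient and non-degenerate by linear changes of the defining matrices. By Theorems~\ref{thm:gale}, \ref{thm:sharp}(iii) and~\ref{thm:seven}, the answer is negative: for~\eqref{eq:seven} neither of them can. Seven is also the number of positive solutions of El Hilany's system with five monomials~\cite{EH}.

We do not prove the conjecture in full. What remains is the following.

\begin{question}
Does~\eqref{eq:conj} hold for a convenient and non-degenerate system with $n\ge3$ and $m\ge2$ which satisfies neither {\rm(i)} nor {\rm(ii)} of Theorem~\ref{thm:sharp}?
\end{question}

The case $m=1$ is settled in~\cite{BDF}.

\medskip

We close the introduction with the idea behind the sharp bound. The multiplicity of a non-degenerate system depends only on its Newton diagrams. As observed in~\cite{BDF}, these diagrams are also those of certain sums of logarithms of affine functions. We differentiate these sums along a general vector field $\sum t_iz_i\partial_i$. This does not lower the diagrams, and it turns the system into $n+m$ bilinear equations on $\PP^n\times\PP^m$, whose B\'ezout number is $\binom{n+m}n$. The real issue is to show that the origin is still an isolated solution. The count itself is familiar from reciprocal linear spaces~\cite{PS}. Our use of logarithmic forms and residues follows the study of critical points of master functions, see~\cite{CHKS,CDFV}. Theorem~\ref{thm:all} and the planar case rest on a different tool, the linear form of Kneser's theorem due to Mirandola and Z\'emor~\cite{MZ}.

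\section{Newton polyhedra and mixed covolumes}\label{sec:tools}

We write $\N=\Z_{\ge0}$, $[n]=\{1,\dots,n\}$, $|\alpha|=\sum\alpha_i$ and $\alpha!=\prod\alpha_i!$. The standard basis of $\R^n$ is $e_1,\dots,e_n$. All power series are convergent.

The \emph{Newton polyhedron} of a series $G\in\C\{z_1,\dots,z_n\}$ is the convex hull $\Gamma(G)$ of $\Supp(G)+\R^n_{\ge0}$. Its bounded faces form the Newton diagram. The series and its polyhedron are \emph{convenient} if $\Gamma(G)$ meets every coordinate axis. For $w\in\R^n_{>0}$, let $d_w(G)$ be the minimum of $\langle w,\alpha\rangle$ over $\Supp(G)$. The \emph{initial form} $G^w$ is the sum of the terms where this minimum is attained. A system of convenient series $G_1,\dots,G_n$ is \emph{non-degenerate} if $G_1^w,\dots,G_n^w$ have no common zero in $(\C^*)^n$, for any $w\in\R^n_{>0}$. Newton polyhedra and non-degeneracy are unchanged if we multiply a series by a unit, or if we substitute $e^{z_i}-1$ for each $z_i$.

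The \emph{mixed covolume} $\Vol(\Gamma_1,\dots,\Gamma_n)$ of convenient Newton polyhedra is symmetric and additive in each argument for Minkowski sums. It is normalized so that $\Vol(\Gamma,\dots,\Gamma)$ is $n!$ times the volume of $\R^n_{\ge0}\setminus\Gamma$. It does not increase when the polyhedra are enlarged. For these facts and the next theorem see~\cite{KK}, \cite[Chapter~IX]{Mon} and \cite[Section~2]{BDF}.

\begin{theorem}\label{thm:covol}
Let $\Gamma_1,\dots,\Gamma_n$ be convenient Newton polyhedra. Let $G_1,\dots,G_n$ be series vanishing at the origin, with $\Supp(G_k)\subset\Gamma_k$. Then
\[
\mult_0(G_1,\dots,G_n)\ge\Vol(\Gamma_1,\dots,\Gamma_n).
\]
Equality holds if $\Gamma(G_k)=\Gamma_k$ for all $k$ and the system is non-degenerate.
\end{theorem}

The inequality is often stated for convenient $G_k$. The general case follows, since adding sufficiently high powers of the variables does not change a finite multiplicity.

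From now on we put $K=n+m$. For $\beta\in\N^n$, let $\Lambda(\beta)$ be the Newton polyhedron of $z^\beta+z_1^K+\dots+z_n^K$.

\begin{lemma}\label{lem:moves}
Let $\Gamma_1,\dots,\Gamma_n$ be Newton polyhedra which all contain $Ke_1,\dots,Ke_n$.
\begin{enumerate}[\rm (a)]
\item If $\beta,\gamma\in\N^n$ and $\beta+\gamma\in\Gamma_1$, then
\[
\Vol(\Gamma_1,\dots,\Gamma_n)\le\Vol(\Lambda(\beta),\Gamma_2,\dots,\Gamma_n)+\sum_i\gamma_i\Vol(\Lambda(e_i),\Gamma_2,\dots,\Gamma_n),
\]
and $\Vol(\Lambda(e_i),\Gamma_2,\dots,\Gamma_n)\le K^{n-1}$.
\item If $\gamma\in\N^n$ lies in some $\Gamma_k$, then $\Vol(\Gamma_1,\dots,\Gamma_n)\le|\gamma|K^{n-1}$.
\item Let $\pi$ be a permutation of $[n]$. If $p_ke_{\pi(k)}+\gamma^k\in\Gamma_k$ for all $k$, with integers $p_k\ge1$ and $\gamma^k\in\N^n$, then
\[
\Vol(\Gamma_1,\dots,\Gamma_n)\le p_1\cdots p_n+K^{n-1}\sum_k|\gamma^k|.
\]
\end{enumerate}
\end{lemma}

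\begin{proof}
We have $\Lambda(\beta)+\sum_i\gamma_i\Lambda(e_i)\subset\Lambda(\beta+\gamma)\subset\Gamma_1$, which gives the first inequality of (a). The second is Theorem~\ref{thm:covol} for the system formed by $z_i$ and the $z_l^K$ with $l\ne i$. Part (b) is the case $\beta=0$, since $\Lambda(0)$ is the whole orthant and the corresponding mixed covolume is zero. For (c), apply (a) to each argument in turn. Then apply Theorem~\ref{thm:covol} to the monomials $z_{\pi(k)}^{p_k}$.
\end{proof}

We return to~\eqref{eq:system}. Dividing the equations by $x^{a_0}$, we may and do assume that $a_0=0$. Let $R=\C^{n+m+1}$ be the algebra of functions on $\A$, with the pointwise product. Let $\xi_1,\dots,\xi_n\in R$ be the coordinate functions, and view the rows of $C$ as linear forms $\lambda_1,\dots,\lambda_n$ on $R$. In the coordinates $x_i=e^{z_i}$ we have
\begin{equation}\label{eq:taylor}
f_k(e^z)=\lambda_k\Big(\exp\sum_iz_i\xi_i\Big)=\sum_{\alpha\in\N^n}\lambda_k(\xi^\alpha)\frac{z^\alpha}{\alpha!}.
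\end{equation}
Unless stated otherwise, $\Gamma_k$ will denote the Newton polyhedron of this series, which is also that of $f_k(x+\one)$. If~\eqref{eq:system} is convenient and non-degenerate, then
\begin{equation}\label{eq:mu}
\mu=\Vol(\Gamma_1,\dots,\Gamma_n).
\end{equation}

\section{Bounds for logarithmic systems}\label{sec:log}

In this section $a_1,\dots,a_{n+m}$ are arbitrary vectors in $\C^n$, and $C'=(c_{kj})$ is any $n\times(n+m)$ matrix of rank $n$. We consider, near the origin, the \emph{logarithmic system}
\begin{equation}\label{eq:log}
\psi_k(z)=\sum_{j=1}^{n+m}c_{kj}\log\big(1+\langle a_j,z\rangle\big),\qquad k=1,\dots,n.
\end{equation}
For $I\subset[n]$, let $\C^I\subset\C^n$ be the corresponding coordinate subspace. Let $O_I$ be the set of points whose non-zero coordinates are exactly those in $I$. Let $J_I$ be the $n\times|I|$ matrix $(\partial\psi_k/\partial z_i)_{k\in[n],\,i\in I}$. Its entries are rational functions.

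\begin{definition}\label{def:R}
The system $\psi$ satisfies the \emph{rank condition} if there is a neighbourhood $\Omega$ of the origin, disjoint from the hyperplanes $1+\langle a_j,z\rangle=0$, such that
\[
\dim\{z\in\Omega\cap\C^I:\operatorname{rank}J_I(z)\le\rho\}\le\rho
\]
for all non-empty $I\subset[n]$ and all integers $\rho\ge0$.
\end{definition}

\begin{proposition}\label{prop:key}
If $\psi$ is convenient and satisfies the rank condition, then
\[
\Vol(\Gamma(\psi_1),\dots,\Gamma(\psi_n))\le\binom{n+m}{n}.
\]
\end{proposition}

\begin{proof}
For $t\in\C^n$, put $\theta_t=\sum_it_iz_i\,\partial/\partial z_i$ and $tz=(t_1z_1,\dots,t_nz_n)$. Then
\[
\theta_t\psi_k=\sum_{j=1}^{n+m}c_{kj}\,\frac{\langle a_j,tz\rangle}{1+\langle a_j,z\rangle}.
\]
The operator $\theta_t$ multiplies each monomial by a scalar, so $\Supp(\theta_t\psi_k)\subset\Supp(\psi_k)$. By Theorem~\ref{thm:covol}, it suffices to find $t$ such that the system $\theta_t\psi$ has multiplicity at most $\binom{n+m}n$ at the origin.

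We first show that the origin is an isolated solution for general $t$. For non-empty $I$, let $X_I$ be the algebraic variety of pairs $(z,t)\in O_I\times\C^n$ such that $z$ is off the hyperplanes and $\theta_t\psi(z)=0$. The equations read
\[
J_I(z)\,(t_iz_i)_{i\in I}=0.
\]
Since $z_i\neq0$ for $i\in I$, the fibre of $X_I$ over a point where $J_I$ has rank $\rho$ is a linear space of dimension $n-\rho$. By the rank condition, the part of $X_I$ over $\Omega$ has dimension at most $n$. Hence so does each irreducible component of $X_I$ which meets that part. On such a component, the projection to $t$ has finite or empty general fibre. There are finitely many sets $I$, so for general $t$ the system $\theta_t\psi=0$ has finitely many solutions in $\Omega$.

Fix such a $t$, and let $V=\ker C'\subset\C^{n+m}$, which has dimension $m$. On $\C^n\times V$ consider the equations
\begin{equation}\label{eq:bilinear}
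y_j\big(1+\langle a_j,z\rangle\big)=\langle a_j,tz\rangle,\qquad j=1,\dots,n+m.
\end{equation}
Near $z=0$ they express each $y_j$ as a function of $z$, and the condition $y\in V$ becomes $\theta_t\psi=0$. So the local algebra of~\eqref{eq:bilinear} at $(0,0)$ is isomorphic to that of $\theta_t\psi$ at $0$. The equations~\eqref{eq:bilinear} define $n+m$ divisors of bidegree $(1,1)$ in $\PP^n\times\PP^m$. A general small perturbation of these divisors has exactly $\binom{n+m}n$ intersection points, all simple. The multiplicity of the isolated solution $(0,0)$ is the number of those points which lie near it.
\end{proof}

We give two criteria for the rank condition.

\begin{lemma}\label{lem:finite}
If the origin is an isolated zero of $\psi$, then $\psi$ satisfies the rank condition.
\end{lemma}

\begin{proof}
The germ $\psi\colon(\C^n,0)\to(\C^n,0)$ is finite, so it has finite fibres on a neighbourhood $\Omega$ of the origin. Let $Z$ be an irreducible component of the set in Definition~\ref{def:R}. The restriction of $\psi$ to $Z$ has finite fibres, so it is an immersion at a general smooth point $z$ of $Z$. Since $T_zZ\subset\C^I$, we get $\dim Z\le\operatorname{rank}J_I(z)\le\rho$.
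\end{proof}

\begin{lemma}\label{lem:uniform}
If $\{0,a_1,\dots,a_{n+m}\}$ is a totally uniform set of $n+m+1$ points, then $\psi$ satisfies the rank condition.
\end{lemma}

\begin{proof}
Put $a_0=0$ and $c_{k0}=-\sum_{j\ge1}c_{kj}$. Fix $I$, and compactify $\C^I$ to $\PP^{|I|}$ with an additional homogeneous coordinate $z_0$. For $0\le j\le n+m$, let $H_j$ be the zero set of $\ell_j=z_0+\sum_{i\in I}a_{j,i}z_i$. By hypothesis any $|I|+1$ of the forms $\ell_j$ are linearly independent. So $H=\bigcup_jH_j$ is a divisor with simple normal crossings. The restriction of $d\psi_k$ to $\C^I$ extends to the global section
\[
\omega_k=\sum_{j=0}^{n+m}c_{kj}\,\frac{d\ell_j}{\ell_j}
\]
of the vector bundle $\Omega^1_{\PP^{|I|}}(\log H)$.

Let $Z$ be an irreducible component of the locus in $\PP^{|I|}\setminus H$ where $J_I$ has rank at most $\rho$. Then $\omega_1,\dots,\omega_n$ span a space of dimension at most $\rho$ at every point of the closure $\overline Z$. Let $s=\dim Z$. As $s\le n$, we can choose a set $S$ of $s$ indices whose columns in $C'$ are linearly independent. The projective variety $\overline Z$ contains a point $p$ of $\bigcap_{j\in S}H_j$. For $j\in S$, the residue along $H_j$ is a linear form on the fibre of the bundle at $p$, and it sends $\omega_k(p)$ to $c_{kj}$. Therefore the vectors $\omega_k(p)$ span a space of dimension at least $s$, and $s\le\rho$.
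\end{proof}

\section{Sharp bounds via duality}\label{sec:dual}

We recall the dual systems of~\cite{BDF}. Let $A$ be the matrix with columns $(1,a_j)$, $0\le j\le n+m$. Let $B=(b_{jk})$ be an integer $(n+m+1)\times m$ matrix whose columns form a basis of $\ker A$. Since $C\one=0$, we can choose a matrix $D$ whose columns form a basis of $\ker C$ and whose rows are $(1,\delta_j)$, with $\delta_j\in\C^m$ and $\delta_0=0$. The associated \emph{Gale dual system} is
\[
g_k(y)=\prod_{b_{jk}>0}\big(1+\langle\delta_j,y\rangle\big)^{b_{jk}}-\prod_{b_{jk}<0}\big(1+\langle\delta_j,y\rangle\big)^{-b_{jk}}=0,\quad k=1,\dots,m.
\]
The origin is an isolated solution of this system, of the same multiplicity $\mu$. This is the local form \cite[Section~4]{BDF} of the Gale duality of Bihan and Sottile~\cite{BS}. The associated \emph{$H$-dual system} is the following system of analytic equations near the origin:
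\[
\sum_{j=0}^{n+m}b_{jk}(y+\one)^{\delta_j}=0,\qquad k=1,\dots,m.
\]

\begin{proof}[Proof of Theorem~\ref{thm:gale}]
Put $\chi_k(y)=\sum_{j\ge1}b_{jk}\log(1+\langle\delta_j,y\rangle)$. The rows of $B$ add up to zero, so deleting the row with index $0$ leaves a matrix of rank $m$. Thus $\chi$ is a logarithmic system with the roles of $n$ and $m$ exchanged.

The polynomial $g_k$ is a unit times $e^{\chi_k}-1$, hence a unit times $\chi_k$. So $\chi$ is convenient and non-degenerate, and the origin is an isolated zero of multiplicity $\mu$. By Theorem~\ref{thm:covol}, Lemma~\ref{lem:finite} and Proposition~\ref{prop:key},
\[
\mu=\Vol(\Gamma(\chi_1),\dots,\Gamma(\chi_m))\le\binom{n+m}{m}.\qedhere
\]
\end{proof}

The proof uses only the system $\chi$. It therefore still applies if $B$ is multiplied on the right by an invertible complex matrix.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, cases {\rm(i)} and {\rm(ii)}]
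Let $\psi$ be the system~\eqref{eq:log} built from the exponents and coefficients of~\eqref{eq:system}. The matrix $C'$ has rank $n$ because the columns of $C$ add up to zero. For $\alpha\neq0$, the coefficient of $z^\alpha$ in $\psi_k$ is
\begin{equation}\label{eq:logcoef}
(-1)^{|\alpha|-1}\frac{(|\alpha|-1)!}{\alpha!}\,\lambda_k(\xi^\alpha).
\end{equation}
Comparing with~\eqref{eq:taylor} gives $\Gamma(\psi_k)=\Gamma_k$. By~\eqref{eq:mu} and Proposition~\ref{prop:key}, it remains to check the rank condition. In case (i) this is Lemma~\ref{lem:uniform}.

In case (ii), write $y+\one=e^s$ and $v=(\langle\delta_j,s\rangle)_j$. The map $s\mapsto v$ identifies $\C^m$ with $\{v\in\ker C:v_0=0\}$. The $H$-dual system says that $(e^{v_j})_j$ lies in $\ker B^t$, which is the row space of $A$. Since $v_0=0$ and $a_0=0$, this means that $e^{v_j}=1+\langle a_j,z\rangle$ for all $j$ and a unique $z\in\C^n$. In terms of $z$, the condition $v\in\ker C$ reads $\psi(z)=0$. So the zero sets of the $H$-dual system and of $\psi$ are isomorphic near the origin, and Lemma~\ref{lem:finite} applies.
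\end{proof}

\section{Bounds for arbitrary supports}\label{sec:all}

In this section we prove Theorem~\ref{thm:all} and case (iii) of Theorem~\ref{thm:sharp}. We assume that~\eqref{eq:system} is convenient. Non-degeneracy is used only through~\eqref{eq:mu}.

\subsection{Restrictions on the Newton polyhedra}

The first lemma is an instance of the method of partial derivatives~\cite{NW}.

\begin{lemma}\label{lem:box}
If $\beta$ is a vertex of $\Gamma_k$, then the elements $\xi^\alpha\in R$ with $0\le\alpha_i\le\beta_i$ for all $i$ are linearly independent. Hence $\prod_i(\beta_i+1)\le K+1$. In particular $Ke_i\in\Gamma_k$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
Choose $w\in\R^n_{>0}$, with rationally independent coordinates, whose minimum on $\Gamma_k$ is attained only at $\beta$. In a non-trivial relation among the $\xi^\alpha$, let $\alpha^0$ be the exponent of largest $w$-weight which occurs. Multiply the relation by $\xi^{\beta-\alpha^0}$ and apply $\lambda_k$. All terms vanish except a non-zero multiple of $\lambda_k(\xi^\beta)$, a contradiction. The last assertion follows by taking for $\beta$ the vertex on the $i$-th axis.
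\end{proof}

For subspaces $S,T\subset R$, let $ST$ be the span of the products, and put $\St(S)=\{h\in R:hS\subset S\}$. This is a subalgebra containing $1$. The linear form of Kneser's theorem \cite[Theorem~3.3]{MZ} states that
\begin{equation}\label{eq:kneser}
\dim ST\ge\dim S+\dim T-\dim\St(ST)
\end{equation}
for all non-zero $S$ and $T$.

Let $L=\ker C\subset R$. It contains $1$ and has dimension $m+1$. For $I\subset[n]$, let $U_I$ be the span of $1$ and the $\xi_i$ with $i\in I$. It has dimension $|I|+1$. The fact that $\one$ is an isolated solution allows us to remove the stabilizer from~\eqref{eq:kneser}.

\begin{lemma}\label{lem:growth}
If $F$ is a subspace with $1\in F\subset L$, then $\dim FU_I\ge\dim F+|I|$.
\end{lemma}

\begin{proof}
Let $H=\St(FU_I)$. Then $(HF)(HU_I)=FU_I$, so~\eqref{eq:kneser} gives
\[
\dim FU_I\ge\dim HF+\dim HU_I-\dim H.
\]
Let $E=\{z\in\C^I:\sum z_i\xi_i\in H\}$ and $h=\dim E$. Then $\dim(H\cap U_I)=h+1$, and so
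\[
\dim HU_I\ge\dim(H+U_I)=\dim H+|I|-h.
\]
For $z\in E$, the element $\exp\sum z_i\xi_i$ lies in the algebra $H$. By~\eqref{eq:taylor}, the restrictions to $E$ of the functions $f_k(e^z)$ span a space of dimension at most $\dim C(H)$. The origin is an isolated common zero of these restrictions, so $\dim C(H)\ge h$. As $C(F)=0$, we obtain
\[
\dim HF\ge\dim(F+H)\ge\dim F+h.
\]
The three displayed inequalities give the result.
\end{proof}

For an integer $t\ge0$, the space $U_I^t$ is spanned by the monomials of degree at most $t$ in the $\xi_i$, $i\in I$. Let $\nu_I(t)$ be the number of forms $\lambda_k$ which do not vanish on $U_I^t$.

\begin{lemma}\label{lem:deficit}
For all $I$ and all integers $r\ge1$ we have $\sum_{t=1}^r\big(|I|-\nu_I(t)\big)\le m$.
\end{lemma}

\begin{proof}
Put $F_t=L\cap U_I^t$. Since $F_{t-1}U_I\subset U_I^t$, Lemma~\ref{lem:growth} gives
\[
\dim F_t\ge\dim U_I^t-\nu_I(t)\ge\dim F_{t-1}+|I|-\nu_I(t).
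\]
Add these inequalities, and use $\dim F_0=1$ and $\dim F_r\le m+1$.
\end{proof}

The next proposition is the conjectured inequality as seen from a single weight vector.

\begin{proposition}\label{prop:weight}
Let $w\in\R^n_{>0}$, and let $d_k$ be the minimum of $\langle w,\cdot\rangle$ on $\Gamma_k$. Then
\begin{equation}\label{eq:weight}
d_1\cdots d_n\le\binom{n+m}{n}\,w_1\cdots w_n.
\end{equation}
\end{proposition}

\begin{proof}
Number the variables so that $w_1\le\dots\le w_n$. For real $t\ge0$, let $R_t$ be the span of the $\xi^\alpha$ with $\langle w,\alpha\rangle\le t$, and put $L_t=L\cap R_t$. Then $L_t=\C\cdot1$ for small $t$. For large $t$ we have $L_t=L$, because the points of $\A$ are distinct. Let $s_j>0$ be the smallest $t$ with $\dim L_t\ge j+1$, for $j=1,\dots,m$.

We have $L_tU_{[i]}\subset R_{t+w_i}$, and $\lambda_k$ vanishes on $R_{t+w_i}$ unless $d_k\le t+w_i$. So Lemma~\ref{lem:growth} gives
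\begin{equation}\label{eq:window}
\#\{j:t<s_j\le t+w_i\}+\#\{k:d_k\le t+w_i\}\ge i
\qquad(t\ge0,\ i\in[n]).
\end{equation}

We show that~\eqref{eq:window} implies~\eqref{eq:weight} for all $n,m\ge0$ and all positive numbers $w_1\le\dots\le w_n$, $d_1\le\dots\le d_n$ and $s_1\le\dots\le s_m$. We use induction on $n+m$. The case $n=0$ is trivial, so let $n\ge1$.

Deleting $d_n$ and $w_n$ preserves~\eqref{eq:window}. Indeed, if $d_n\le t+w_i$, then the other $n-1$ numbers $d_k$ are still counted. Hence
\begin{equation}\label{eq:first}
w_n\,d_1\cdots d_{n-1}\le\binom{n+m-1}{n-1}w_1\cdots w_n.
\end{equation}
Put $s_0=0$. Taking $t=s_m$ and $i=n$ in~\eqref{eq:window} gives $d_n\le w_n+s_m$. If $m=0$, we conclude by~\eqref{eq:first}.

Let $m\ge1$. If $s_m>d_n$, then deleting $s_m$ preserves~\eqref{eq:window}, since all the $d_k$ are counted whenever $s_m$ is. We then conclude by induction. If $s_m\le d_n$, we delete $s_m$ from the list of the $s_j$ and put it in place of $d_n$. This also preserves~\eqref{eq:window}. Indeed, if $d_n\le t+w_i$, then all $n$ members of the new list are counted, and otherwise the left side does not decrease. By induction,
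\[
s_m\,d_1\cdots d_{n-1}\le\binom{n+m-1}{n}w_1\cdots w_n.
\]
Adding this to~\eqref{eq:first} and using $d_n\le w_n+s_m$ gives~\eqref{eq:weight}.
\end{proof}

\subsection{Explicit bounds}

By Lemma~\ref{lem:box}, the vertices of $\Gamma_k$ of large degree lie close to the coordinate axes. This is why a single weight vector almost suffices.

\begin{proof}[Proof of~\eqref{eq:asym}]
For $k,i\in[n]$, let $p_{ki}$ be the smallest value of $\beta_i$ among the vertices $\beta$ of $\Gamma_k$ with $\beta_i=\max_l\beta_l$. Such vertices exist because $\Gamma_k$ is convenient, and $p_{ki}\ge1$. Choose a permutation $\pi$ which minimizes $\prod_kp_{k\pi(k)}$, and put $p_k=p_{k\pi(k)}$.

Apply Egerv\'ary's duality theorem for the assignment problem \cite[Chapter~17]{S} to the matrix $(\log p_{ki})$. It gives positive numbers $w_i$ and $t_k$ with $w_ip_{ki}\ge t_k$ for all $k$ and $i$, and with equality when $i=\pi(k)$. If $\beta$ is a vertex of $\Gamma_k$ and $\beta_i$ is its largest coordinate, then $\langle w,\beta\rangle\ge w_ip_{ki}\ge t_k$. So Proposition~\ref{prop:weight} yields
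\begin{equation}\label{eq:product}
p_1\cdots p_n=\frac{t_1\cdots t_n}{w_1\cdots w_n}\le\binom Kn.
\end{equation}

Let $\beta^k=p_ke_{\pi(k)}+\gamma^k$ be a vertex of $\Gamma_k$ at which the minimum defining $p_k$ is attained. The $\pi(k)$-th coordinate of $\gamma^k$ is zero. By Lemma~\ref{lem:box}, $(p_k+1)(|\gamma^k|+1)\le K+1$, so that $|\gamma^k|\le K/p_k$. We may assume that $\mu>\binom Kn$. Then Lemma~\ref{lem:moves}(b) gives
\[
(K/n)^n\le\binom Kn<\mu\le|\beta^k|K^{n-1}\le np_kK^{n-1}.
\]
Hence $p_k\ge K/n^{n+1}$ and $|\gamma^k|\le n^{n+1}$ for every $k$. Now~\eqref{eq:asym} follows from Lemma~\ref{lem:moves}(c) and~\eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:levels} and of its consequences]
Let $r=\lfloor m/(j+1)\rfloor+1$, so that $m/r<j+1$ and $r\le K$. Since $\nu_I$ is non-decreasing, Lemma~\ref{lem:deficit} gives $|I|-\nu_I(r)\le j$ for every $I$.

Let $P_k$ be a general linear combination of the monomials of degree at most $r$ which occur in~\eqref{eq:taylor}, with $P_k=0$ if there are none. On the torus $O_I$, exactly $\nu_I(r)$ of the $P_k$ are non-zero, and these are general members of linear systems without base points. Hence the common zero set of the $P_k$ has dimension at most $j$ in each $O_I$, and so in $\C^n$. For a general invertible matrix $M$, the first $n-j$ components of $P'=MP$ then define a set of dimension at most $j$.

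Let $h=(0,\dots,0,h_{n-j+1},\dots,h_n)$, where the last $j$ entries are general homogeneous polynomials of degree $K$. Forms of degree $K$ have no base point other than the origin, so $P'+h$ has finitely many zeros. By B\'ezout's theorem, its multiplicity at the origin is at most $r^{n-j}K^j$. The equivalent system $P+M^{-1}h$ has its $k$-th component supported in $\Gamma_k$, by Lemma~\ref{lem:box}. Theorem~\ref{thm:covol} and~\eqref{eq:mu} now give~\eqref{eq:levels}.

The choices $j=0$ and $j=\min\{n,m\}$ give the first two consequences. For $n\ge3$, take $j=\lfloor n/\log n\rfloor$. Then $r\le1+m(\log n)/n\le K(\log n)/n$, and so
\[
\mu\le\Big(\frac{K\log n}{n}\Big)^n\,n^{n/\log n}=(e\log n)^n\Big(\frac Kn\Big)^n\le(e\log n)^n\binom Kn.\qedhere
\]
\end{proof}

\subsection{The planar case}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(iii)}]
Let $d_1\le d_2$ be the orders of vanishing of the two equations. Choose vertices $\beta$ of $\Gamma_1$ and $\beta'$ of $\Gamma_2$ with $|\beta|=d_1$ and $|\beta'|=d_2$. Let $q_{ki}e_i$ be the vertex of $\Gamma_k$ on the $i$-th axis, so that $q_{ki}\le m+2$. Theorem~\ref{thm:covol} for the system $(z_1,z_2^{q_{22}})$ gives $\Vol(\Lambda(e_1),\Gamma_2)\le q_{22}$, and likewise for the other indices. So Lemma~\ref{lem:moves}(a) yields
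\begin{equation}\label{eq:plane}
\mu\le\beta_1q_{22}+\beta_2q_{21},\qquad\mu\le\beta_1'q_{12}+\beta'_2q_{11}.
\end{equation}
This proves the result if $2d_1\le m+1$. Lemma~\ref{lem:deficit}, with $I=\{1,2\}$ and $r=d_2$, gives $d_1+d_2\le m+2$. So we may assume that $d_1=d_2=d$ with $2d=m+2$, and in particular $d\ge2$. We must prove that $\mu\le d(m+1)=d(2d-1)$.

By~\eqref{eq:plane}, we may assume that for each $k$ one of $q_{k1},q_{k2}$ equals $m+2$. If $q_{ki}=m+2$, then $1,\xi_i,\dots,\xi_i^{m+2}$ are linearly independent by Lemma~\ref{lem:box}. As $\dim L=m+1$, we cannot have $q_{1i}=q_{2i}=m+2$. After exchanging the variables if necessary, we therefore have
\[
q_{12}=q_{21}=m+2,\qquad q_{11},q_{22}\le m+1.
\]

Suppose that $q_{22}=m+1$. Then $1,\xi_2,\dots,\xi_2^m$ is a basis of $L$, and $\lambda_1$ vanishes on $\xi_2L$ because $q_{12}=m+2$. All monomials of degree $d-1$ in $\xi_1,\xi_2$ lie in $L$, while $\lambda_1(\xi^\beta)\neq0$. This forces $\beta=(d,0)$, and~\eqref{eq:plane} gives $\mu\le d(m+1)$. The case $q_{11}=m+1$ is symmetric.

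We are left with $q_{11},q_{22}\le m$. If $\beta_1\ge\beta_2$ or $\beta_2'\ge\beta_1'$, then~\eqref{eq:plane} again suffices. So assume that $\beta_1<\beta_2$ and $\beta_2'<\beta_1'$. Lemma~\ref{lem:box} gives $\beta_1\beta_2\le d<2\beta_2$, whence $\beta_1\le1$. In the same way $\beta_2'\le1$. Applying Lemma~\ref{lem:moves}(a) to both arguments in turn, we get
\[
\mu\le\beta_1m+\Vol(\Lambda(\beta_2e_2),\Gamma_2)\le\beta_1m+\beta_2'(m+2)+\beta_2\beta_1'.
\]
If $\beta_1\beta_2'=0$, the right side is at most $d^2+d\le d(2d-1)$. If $\beta_1=\beta_2'=1$, then $d\ge3$, and the right side equals $d^2+2d-1\le d(2d-1)$.
\end{proof}

\section{An explicit system attaining the bound}\label{sec:cyclic}

\begin{lemma}\label{lem:sqh}
Let $G_1,\dots,G_n$ be convenient series. Suppose that, for some $w\in\Z^n_{>0}$, the origin is the only common zero in $\C^n$ of $G_1^w,\dots,G_n^w$. Then the system is non-degenerate, and its multiplicity at the origin is $\prod_kd_w(G_k)/\prod_iw_i$.
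\end{lemma}

\begin{proof}
The formula for the multiplicity is classical \cite[Section~12]{AGV}. Put $\|z\|=\max_i|z_i|^{1/w_i}$. By homogeneity and compactness, there is $c>0$ with
\[
\max_k\frac{|G_k(z)|}{\|z\|^{d_w(G_k)}}\ge c
\]
for all small $z\ne0$. Suppose that $\zeta\in(\C^*)^n$ is a common zero of the $G_k^\epsilon$, for some $\epsilon\in\R^n_{>0}$. Put $z(s)=(\zeta_is^{\epsilon_i})_i$, and choose $\beta^k\in\Supp(G_k^\epsilon)$. As $s\to0^+$ we have $G_k(z(s))=o\big(|z(s)^{\beta^k}|\big)$. But $|z^{\beta^k}|\le\|z\|^{d_w(G_k)}$ whenever $\|z\|\le1$. This contradicts the displayed inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The sum $\sum_j(-1)^j\binom djj^p$ is zero for $p<d$, equals $(-1)^dd!$ for $p=d$, and is non-zero for $p>d$. As noted in \cite[Section~7]{BDF}, it follows that $f_{d,n}(e^z)$ is convenient and has order $d$ for the weights $w=(1,2,\dots,n)$. By~\eqref{eq:taylor}, its initial form is $(-1)^dd!\,h_d$, where
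\[
\sum_{d\ge0}h_d(z)\tau^d=\exp(z_1\tau+\dots+z_n\tau^n).
\]
Differentiating in $\tau$ gives $dh_d=\sum_{i=1}^niz_ih_{d-i}$. If $h_{m+1},\dots,h_{m+n}$ vanish at $z$, then so do all the later $h_d$. The exponential is then a polynomial in $\tau$, which forces $z=0$. By Lemma~\ref{lem:sqh}, system~\eqref{eq:cyclic} is non-degenerate and has multiplicity
\[
\frac{(m+1)\cdots(m+n)}{n!}=\binom{n+m}{n}.
\]

Its support consists of the points $(j,j^2,\dots,j^n)$ for $0\le j\le n+m$. By Descartes' rule of signs, a non-zero real polynomial with exponents in $\{0\}\cup I$ has at most $|I|$ distinct non-negative roots. So the support is totally uniform.

The vanishing of the sums above shows that we may take $\delta_j=(j,\dots,j^m)$ and $b_{jk}=(-1)^j\binom{n+k}{j}$, as in \cite[Section~7]{BDF}. The $H$-dual system is then~\eqref{eq:cyclic} with $n$ and $m$ exchanged and translated to the origin. So condition (ii) holds.

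Finally, consider the series $\chi_k$ from the proof of Theorem~\ref{thm:gale}. By the analogue of~\eqref{eq:logcoef}, they are convenient. For the weights $(1,\dots,m)$, the initial form of $\chi_k$ is a non-zero multiple of the coefficient of $\tau^{n+k}$ in $\log(1+y_1\tau+\dots+y_m\tau^m)$. Write
\[
1+y_1\tau+\dots+y_m\tau^m=\prod_{l=1}^m(1-\rho_l\tau).
\]
That coefficient is then $-\frac1{n+k}\sum_l\rho_l^{n+k}$. If these $m$ consecutive power sums vanish, a Vandermonde determinant in the distinct non-zero values of the $\rho_l$ shows that all the $\rho_l$ are zero. So $y=0$, and by Lemma~\ref{lem:sqh} the Gale dual system is non-degenerate.
\end{proof}

\section{A degenerate system above the bound}\label{sec:seven}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
The support of~\eqref{eq:seven} is $\{(0,0),(3,\pm1),(-2,\pm4)\}$. Call the two polynomials $f_1$ and $f_2$. Put $t=y+y^{-1}$ and $u=(y-y^{-1})^2/2$, so that $t^2=4+2u$. We have
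\[
f_2=x^{-2}(y-y^{-1})\big(4x^5-t(t^2-2)\big).
\]
So near $(1,1)$ the curve $f_2=0$ is the union of two smooth branches.

On the branch $y=1$ we have $f_1=14x^3-4x^{-2}-10$, which has a simple zero at $x=1$.

The other branch is $4x^5=t(t^2-2)$, and $y-1$ is a local parameter on it. There we have $x^{10}=(1+u/2)(1+u)^2$, whence
\[
x^2=1+\frac u2-\frac{u^2}{10}+\frac{u^3}{20}+O(u^4).
\]
Using $y^4+y^{-4}=t^4-4t^2+2$, we find on this branch that
\[
x^2f_1=\tfrac74t^2(t^2-2)-2(t^4-4t^2+2)-10x^2=10+5u-u^2-10x^2=-\frac{u^3}{2}+O(u^4).
\]
Since $u$ has a double zero at $y=1$, this branch contributes $6$. The multiplicity is therefore $1+6=7$.
\end{proof}

\end{document}
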